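# Long-lived dynamic localization in optical and Zeeman lattices beyond the tight-binding and single-band approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic localization of a spin-orbit-coupled atom is studied in the full continuum model, with all band harmonics and all interband transitions retained. We construct weak, smooth, zero-mean forces that restore every wavepacket of a band after each period $T$. The waveforms do not depend on the lattice depth or on the spin-orbit coupling. For an isolated band, a train of identical pulses of amplitude at most $8/T$ gives a revival error below $\exp(-c\sqrt{T/\ln T})$. Up to a logarithmic factor in the exponent, no lattice-independent force of comparable amplitude does better. For the two crossing bands of a Zeeman lattice, Kramers symmetry and a pulse area fixed by Fibonacci numbers give an error below $\exp[-cT^{1/3}(\ln T)^{-2/3}]$. In both cases localization lasts for a stretched-exponentially large number of periods.

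## I. Introduction

A particle in a lattice responds to a constant force with Bloch oscillations, and a properly tuned ac force can stop its wavepacket from spreading. The second effect, *dynamic localization*, was found for a chain with nearest-neighbor hopping [1] and was related to the collapse of a quasienergy band [2]. It has been observed with cold atoms [3] and in curved waveguide arrays [4].

A real lattice presents two obstacles. The first is that its bands contain many Fourier harmonics. Within a one-band model, a rectangular force cancels all of them [5], and Dignam and de Sterke showed that exact localization in a general band requires the force to jump at each change of sign [6]. Smoothed versions of such forces were analyzed in [7] and used in waveguides [8].

The second obstacle is interband tunneling, which jumps of the force promote. Loss to higher bands in tilted and driven lattices was recently studied numerically in [9]. Adiabatic theory shows that a slowly varying force causes very little tunneling [10], but it does not make the band flat.

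Spin-orbit (SO) coupling brings further difficulties. Kartashov, Konotop, Zezyulin, and Torner [11] considered a harmonic force in optical lattices (OLs) and Zeeman lattices (ZLs). Neglecting tunneling, they found the frequencies at which the center of a broad wavepacket returns. They also showed that higher band harmonics produce a dispersion that can destroy localization. In a ZL, moreover, the bands cross at the edge of the Brillouin zone (BZ) [12], so there is no gap to suppress transitions between them. Flat bands were later obtained with an additional Zeeman modulation, within a time-averaged tight-binding model [13].

Here we overcome both obstacles in the continuum model of [11], using the linear force alone. The quasi-momentum is moved in many equal steps and is brought smoothly to rest after each one. A reversal of the force is then no different from any other stop. The sequence is an Eulerian cycle, as in the dynamical decoupling scheme of Viola and Knill [14]. That scheme cancels the leading term of an average Hamiltonian, whereas here the symmetry is applied to the complete phase of a step, with all its nonadiabatic corrections.

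The model and the action of one pulse are described in Sec. II. Section III treats isolated bands and proves near-optimality. Section IV treats the crossing bands of a ZL, and Sec. V summarizes the results.

## II. Model

In the units of [11], the spinor obeys

$$
i\partial_t\Psi=[H+\beta(t)x]\Psi,\qquad H=p^2+\gamma\sigma_3p+\Omega_1\sigma_1+h(x). \tag{1}
$$

Here $h=V(x)$ for an OL and $h=\Omega_3(x)\sigma_3$ for a ZL. Both functions are real, bounded and $\pi$-periodic, and $\Omega_3(x+\pi/2)=-\Omega_3(x)$. The force has period $T$ and zero mean.

Put $B(t)=-\int_0^t\beta\,dt'$. After removing the factor $e^{iB(t)x}$, which equals one at $t=nT$, each Bloch component obeys

$$
i\dot\psi=H(\kappa)\psi,\qquad \kappa=k+B(t). \tag{2}
$$

The operator $H(\kappa)$ is $H$ with $p$ replaced by $p+\kappa$, acting on $\pi$-periodic spinors. It satisfies $H(\kappa+2)=G^{-1}H(\kappa)G$ with $G=e^{2ix}$.

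We consider the two situations encountered in [11].

*Condition 1 (isolated band).* The band is a simple eigenvalue of $H(\kappa)$ for every real $\kappa$. We set $r=1$ and $\ell=2$.

*Condition 2 (crossing pair in a ZL).* Two bands are separated from all others at every real $\kappa$. They meet only at odd integers $\kappa$, where their slopes differ, as in Fig. 1(c) of [11]. We continue both bands analytically through the crossings and set $r=2$ and $\ell=4$.

Let $\mu(\kappa)$ be the diagonal $r\times r$ matrix of band energies $\mu_\alpha$. Let $u(\kappa)$ have the orthonormal eigenvectors $u_\alpha$ as its columns. By analytic perturbation theory [15], both can be chosen analytic. Multiplying parallel-transported eigenvectors by phases linear in $\kappa$, we arrange that $u(\kappa+\ell)=G^{-\ell/2}u(\kappa)$.

Define $\tilde u(\kappa)=u(\bar\kappa)^\dagger$ and $Q=1-u\tilde u$. Let $R(\kappa)$ act on the $\alpha$th column of its argument as $(H-\mu_\alpha)^{-1}Q$. By periodicity there are $0<\varrho\le1$ and $K\ge4$ such that these functions are holomorphic and

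$$
\|\mu\|,\ \|u\|,\ \|u'\|,\ \|R\|\le K\qquad\text{for } |\mathrm{Im}\,\kappa|\le2\varrho . \tag{3}
$$

We denote by $\mathcal C$ the class of all Bloch Hamiltonians with an isolated band obeying (3) for given $\varrho$ and $K$. It includes tight-binding Hamiltonians, for which $G=1$. Below, $C$ and $c$ are positive constants that may change from line to line and do not depend on $T$ or on the pulse parameters.

Let $U(k)$ be the exact one-period propagator of (2). We measure localization by the *revival error*

$$
\delta=\min_{\theta\in\mathbb R}\ \sup_{k\in\mathbb R}\ \|U(k)u(k)-e^{-i\theta}u(k)\| . \tag{4}
$$

By unitarity, every normalized wavepacket in the chosen bands satisfies

$$
\|\Psi(nT)-e^{-in\theta}\Psi(0)\|\le n\delta . \tag{5}
$$

Thus its shape and spin are restored for $n\ll1/\delta$ periods, whatever its width and quasi-momentum.

All our forces are built from one pulse. For a large integer $N$, let $\Lambda_N=\sum_{j=1}^N1/j$, take $4N\Lambda_N\le\tau\le8N\Lambda_N$, and set

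$$
b(t)=\bigl(1-e^{-t/N}\bigr)^N\bigl(1-e^{-(\tau-t)/N}\bigr)^N,\qquad 0\le t\le\tau . \tag{6}
$$

This pulse has three properties.

1. It is symmetric and log-concave, hence unimodal, and has zeros of order $N$ at both ends.
2. It satisfies $|b|\le1$ for complex $t$ within distance $N/2$ of $[0,\tau]$. Indeed, $|1-\rho e^{i\phi}|\le1$ when $0\le\rho\le2\cos\phi$, and $e^{1/2}<2\cos\frac12$.
3. Its area is at least $\tau-2N\Lambda_N\ge\tau/2$, because $\int_0^\infty[1-(1-e^{-t/N})^N]dt=N\Lambda_N$.

A *step of size* $a$, with $|a|\le4$, is the evolution under $\dot B=\epsilon b$, where $\epsilon=a/\int_0^\tau b\,dt$. It moves $\kappa$ from $k$ to $k+a$, and $|\epsilon|\le2|a|/\tau$. We write $U_a(k)$ for its exact propagator.

**Lemma.** *For large $N$ there is an $r\times r$ matrix $A_a(k)$ such that, for real $k$,*

$$
\|U_a(k)u(k)-u(k+a)A_a(k)\|\le Ce^{-cN}. \tag{7}
$$

*It is the propagator over $[0,\tau]$ of $i\dot\chi=E\chi$, where*

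$$
E=\mu(\kappa)-i\dot B\,\tilde u(\kappa)u'(\kappa)+\dot B\,E_1,\qquad \|E_1\|\le C/\tau . \tag{8}
$$

*The matrix $E_1$ is $\ell$-periodic in $k$. It is holomorphic, with the stated bound, for $|\mathrm{Im}\,k|\le\varrho$ and $t$ within distance $N/4$ of $[0,\tau]$. The constants depend only on $\varrho$ and $K$.*

*Proof.* We iterate on shrinking complex domains, as in [16] and in exponential adiabatic estimates [10]. Let $D_n$ be the complex neighborhood of $[0,\tau]$ of radius $N/2-4Kn$. On $D_0$ we have $|\mathrm{Im}\,B|\le|\epsilon|N/2\le1/\Lambda_N\le\varrho$, so (3) applies there.

We seek $\psi=(u+w)\chi$ with $\tilde uw=0$ and $E=\mu+e(w)$. Define

$$
e(w)=-i\dot B(\tilde uu'-\tilde u'w),\qquad f(w)=i\dot Bu'+i\dot w+w\,e(w).
$$

Since $\tilde u\dot w=-\dot B\tilde u'w$, substitution gives

$$
i\dot\psi-H\psi=\bigl[Qf(w)-(Hw-w\mu)\bigr]\chi .
$$

Set $w_0=0$ and $w_{n+1}=Rf(w_n)$. For $w=w_n$, the bracket equals $Q[f(w_n)-f(w_{n-1})]$.

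On the unit ball, $w\mapsto we(w)$ has Lipschitz constant at most $3K^2|\epsilon|$. Cauchy's estimate for $\dot w$ therefore gives, for large $N$,

$$
\|f(w_n)-f(w_{n-1})\|_{D_n}\le\Bigl(\frac1{4K}+3K^2|\epsilon|\Bigr)\|w_n-w_{n-1}\|_{D_{n-1}}\le\frac{\|w_n-w_{n-1}\|_{D_{n-1}}}{2K}.
$$

As $\|w_1\|_{D_0}\le K^2|\epsilon|$, induction yields $\|w_{n+1}-w_n\|_{D_n}\le2^{-n}K^2|\epsilon|$. In particular, all iterates have norm at most $2K^2|\epsilon|\le1$.

We stop at $n=\lfloor N/16K\rfloor$ and put $E_1=i\tilde u'w_n$. Every iterate transforms like $u$ under $k\to k+\ell$, so $E_1$ is periodic.

Each iteration lowers the order of the zeros at $t=0$ and $t=\tau$ by at most one. Hence $w_n$ vanishes at both ends. For real $k$, the propagator of $\chi$ is bounded because $\mu$ is Hermitian and $\int_0^\tau\|e\|dt\le C$. Duhamel's formula now bounds the left side of (7) by $C\tau|\epsilon|2^{-n}$. ∎

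It follows that $A_a(k)$ is unitary up to $O(e^{-cN})$ for real $k$. In a train of polynomially many steps, the errors (7) add up to $O(e^{-cN})$ with a smaller $c$.

## III. Dynamic localization in optical lattices

We first assume Condition 1. The results of this section apply to any isolated band, in an OL or in any other lattice of the class $\mathcal C$.

Given a large $T$, let $N$ be the largest integer with $8N^2\Lambda_N\le T$, and put $\tau=T/2N$. One period consists of $N$ steps of size $2/N$ followed by $N$ steps of size $-2/N$. Explicitly, for $0\le t\le\tau$,

$$
\beta(j\tau+t)=\frac{2\,b(t)}{N\int_0^\tau b\,dt'}\times
\begin{cases}-1,&0\le j<N,\\ +1,&N\le j<2N.\end{cases} \tag{9}
$$

This force has zero mean, has $N-1$ continuous derivatives, and satisfies $|\beta|\le8/T$.

**Theorem 1.** *For the force (9) and all sufficiently large $T$, every lattice in $\mathcal C$ has*

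$$
\delta\le C\exp\bigl(-c\sqrt{T/\ln T}\bigr), \tag{10}
$$

*where $C$ and $c$ depend only on $\varrho$ and $K$.*

*Proof.* Since $r=1$, we have $A_{\pm2/N}=e^{-i\phi_\pm}$ with $\phi_\pm(k)=\int_0^\tau E\,dt$. These phases are 2-periodic, holomorphic, and bounded by $C\tau$ for $|\mathrm{Im}\,k|\le\varrho$. Their coefficients of $e^{im\pi k}$ are therefore at most $C\tau e^{-\pi\varrho|m|}$.

Modulo 2, the forward and backward steps start from the same $N$ equally spaced points. The Lemma gives $U(k)u(k)=e^{-i\Phi(k)}u(k)+O(e^{-cN})$, where

$$
\Phi(k)=\sum_{j=0}^{N-1}\bigl[\phi_+(k+2j/N)+\phi_-(k+2j/N)\bigr].
$$

The sum removes every harmonic whose index is not a multiple of $N$. Thus $\Phi$ differs from a constant by at most $CTe^{-\pi\varrho N}$. By unitarity, that constant is real up to $O(e^{-cN})$. Finally, $N\asymp\sqrt{T/\ln T}$. ∎

For comparison, take the force $\beta_0\sin\omega t$ of [11], with $z=\pi\beta_0/\omega$ bounded and $T\to\infty$. For a band $\mu=\sum_m\mu^{(m)}\cos m\pi k$, the adiabatic theorem [17] gives $Uu=e^{-i\Phi}u+O(1/T)$, with

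$$
\Phi(k)=T\sum_m\mu^{(m)}J_0(mz)\cos m(\pi k-z).
$$

The positive zeros of $J_0$ lie in $(3\pi/4,7\pi/8)$ modulo $\pi$ [18], so $J_0(z)$ and $J_0(2z)$ never vanish together. Suppose $\mu^{(1)}\mu^{(2)}\neq0$, as in every entry of Table I of [11]. Then $\Phi$ varies by at least $cT$ over the BZ, and $\delta$ tends to its largest possible value, 2. This holds at the resonant frequencies too.

We next show that the power $1/2$ in (10) cannot be improved by a waveform that serves the whole class.

**Theorem 2.** *Fix $A_0>0$. For sufficiently large $T$, every measurable, $T$-periodic, zero-mean force with $|\beta|\le A_0/T$ satisfies*

$$
\sup_{\mathcal C}\delta\ge\exp\bigl(-C\sqrt{T\ln T}\bigr), \tag{11}
$$

*where $C$ depends only on $A_0$ and $\varrho$.*

The proof makes the conflict behind [6] quantitative. Small tunneling forces $B(t)$ to turn slowly, while small dispersion forbids it to linger near one value.

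*Proof.* Suppose that $\delta\le e^{-3L}$ throughout $\mathcal C$, where $L=\lambda\sqrt{T\ln T}$ and $\lambda$ is fixed. We show that for large $T$ this requires $\lambda\le C$. The constants below do not depend on $\lambda$.

Let $M$ be the power of two with $L/(16\varrho)<M\le L/(8\varrho)$. For $1\le m\le M$, put

$$
\vartheta(\kappa)=e^{-L}\cos m\pi\kappa,\qquad f_m(t)=e^{im\pi B(t)} .
$$

Both $\vartheta$ and $\vartheta'$ are bounded by one in the strip (3).

*Dispersion.* The lower band of $\mathrm{diag}(\vartheta,\vartheta+1)$ belongs to $\mathcal C$. As $k$ varies, its phase over a period takes both values $\pm e^{-L}|\int_0^Tf_m\,dt|$. Hence

$$
\Bigl|\int_0^Tf_m\,dt\Bigr|\le2e^{-2L}. \tag{12}
$$

*Tunneling.* Let $u=(\cos\vartheta,\sin\vartheta)^{\mathsf T}$ and $v=(-\sin\vartheta,\cos\vartheta)^{\mathsf T}$. For any $\Delta\ge1$, the lower band of $\Delta vv^{\mathsf T}$ belongs to $\mathcal C$, since $K\ge4$. The amplitudes along $u$ and $v$ obey

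$$
\dot\chi_1=\dot\vartheta\chi_2,\qquad \dot\chi_2=-\dot\vartheta\chi_1-i\Delta\chi_2,
$$

with $\chi_1(0)=1$ and $\chi_2(0)=0$. Put $q=\int_0^T|\dot\vartheta|dt\le\pi MA_0e^{-L}$. Then $|\chi_2|\le q$ and $|\chi_1-1|\le q^2$. Since $|\chi_2(T)|\le\delta$, we get $|\int_0^T\dot\vartheta e^{i\Delta t}dt|\le\delta+q^3$ for every $k$. Extracting the coefficients of $e^{\pm im\pi k}$ gives

$$
\Bigl|\int_0^T\dot f_m\,e^{-i\nu t}dt\Bigr|\le e^{-L}\qquad\text{for all }|\nu|\ge1 . \tag{13}
$$

Let $F_m$ be the part of the Fourier series of $f_m$ with frequencies $|\nu|<1$. By (13), the terms with $1\le|\nu|\le e^L$ sum to at most $CLe^{-L}$. The remaining terms sum to at most $CMe^{-L/2}$, by the Cauchy–Schwarz inequality and $|\dot f_m|\le\pi MA_0/T$. Therefore $\|f_m-F_m\|_\infty\le e^{-L/3}$.

*Smoothness.* We use Bernstein's inequalities [19]. If a trigonometric polynomial $F$ has frequencies $|\nu|\le\nu_0$, then $|F(t+is)|\le e^{\nu_0|s|}\|F\|_\infty$ and $\|\dot F\|_\infty\le\nu_0\|F\|_\infty$.

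For $2m\le M$, the polynomial $F_m^2-F_{2m}$ has frequencies below 2 and is at most $4e^{-L/3}$ on the real axis. It is thus at most one in the strip $|\mathrm{Im}\,t|\le L/8$. Let $S_m$ be the supremum of $|F_m|$ in this strip. Then

$$
S_m^2\le S_{2m}+1,\qquad S_M\le2e^{L/8}.
$$

Downward induction over powers of two gives $S_m\le1+(2e^{L/8})^{m/M}$. In particular $S_1\le C$, so the Fourier coefficients of $F_1$ are bounded by $Ce^{-L|\nu|/8}$.

Let $F$ be the part of $F_1$ with $|\nu|\le\nu_0=32\ln T/L$. Then $\|F-f_1\|_\infty\le CT^{-3}$, and consequently

$$
|\dot F(t)|\le|F(t+1)-F(t)|+\tfrac12\|\ddot F\|_\infty\le C/T+\tfrac12\nu_0\|\dot F\|_\infty .
$$

Hence $\|\dot F\|_\infty\le C/T$ and $\|\ddot F\|_\infty\le C\nu_0/T$. The branch $\tilde B=\pi^{-1}\arg F$ close to $B$ is smooth and periodic. It satisfies $|\tilde B-B|\le CT^{-3}$ and $|d^2\tilde B/dt^2|\le C\nu_0/T$.

*The turning point.* Let $\tilde B$ attain its maximum at $t_0$. Since $\nu_0M\le C\ln T$, we have

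$$
|B(t)-\tilde B(t_0)|\le1/M\qquad\text{for }|t-t_0|\le c\sqrt{T/\ln T}.
$$

The Fejér kernel $\mathcal K(y)=\sum_{|m|<M}(1-|m|/M)e^{im\pi y}$ is nonnegative and is at least $4M/\pi^2$ for $|y|\le1/M$. With (12), this gives

$$
cM\sqrt{T/\ln T}\le\int_0^T\mathcal K\bigl(B(t)-\tilde B(t_0)\bigr)dt\le2T .
$$

Thus $M\le C\sqrt{T\ln T}$, and $\lambda\le C$. ∎

## IV. Dynamic localization in Zeeman lattices

We now assume Condition 2. The argument for Theorem 1 no longer applies, because the steps are noncommuting $2\times2$ matrices. For some $k$, a stop falls on the crossing and can mix the two bands. We therefore use long steps, whose stopping points are distributed over the extended BZ in golden-mean order.

Take $\tau=4N\Lambda_N$. Let $M'<M$ be consecutive Fibonacci numbers with $N\tau\le M<2N\tau$. One period consists of $M$ steps of size $a$ followed by $M$ steps of size $-a$, where

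$$
a=4M'/M . \tag{14}
$$

This force is again smooth and has zero mean. Its period is $T=2M\tau\asymp N^3\ln^2N$, and its amplitude is at most $8/\tau$, which tends to zero.

**Theorem 3.** *Under Condition 2, for any $\gamma$ and $\Omega_1$ and all sufficiently large $N$, this force restores every wavepacket in the two crossing bands with*

$$
\delta\le C\exp\bigl[-c\,T^{1/3}(\ln T)^{-2/3}\bigr]. \tag{15}
$$

*Proof.* We treat the forward train. The backward train is obtained by replacing $M'$ with $-M'$. All $o(\cdot)$ estimates refer to $N\to\infty$ and are uniform in $k$.

*Symmetry.* Consider the antiunitary operator

$$
(\Theta\psi)(x)=e^{-2ix}\sigma_1\overline{\psi(x+\pi/2)} .
$$

It corresponds to the product of the two ZL symmetries identified in [12]. Direct substitution gives

$$
\Theta^2=-1,\qquad \Theta H(\kappa)=H(2-\kappa)\Theta,\qquad \Theta G=-G^{-1}\Theta . \tag{16}
$$

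The bilinear form $\{\psi,\psi'\}=\langle\Theta\psi|\psi'\rangle$ is antisymmetric. The two states at $\kappa=1$ are therefore a Kramers pair, with $\Theta u_1(1)\propto u_2(1)$.

For small real $y\ne0$, the vector $\Theta u_1(1-y)$ is an eigenvector of $H(1+y)$. By continuity it is parallel to $u_2(1+y)$, so $\{u_1(1-y),u_1(1+y)\}=0$. Differentiating at $y=0$ gives $2\{u_1,u_1'\}=0$. Hence the off-diagonal entries of $X=-i\tilde uu'$ vanish at $\kappa=1$ and, by periodicity of the band structure, at every crossing.

*One step.* Let $d=\mu_1-\mu_2$. Define an off-diagonal matrix $g$ by $g_{12}=X_{12}/d$ and $g_{21}=-X_{21}/d$. The zeros of $d$ are simple and are canceled by the numerators. After reducing $\varrho$, both $g$ and $g'$ are holomorphic and bounded in the strip (3).

Substitute $\chi=(1-\dot Bg)\hat\chi$ in the equation of the Lemma. This transformation is the identity at both ends of a step. Since $[\mu,g]$ is the off-diagonal part of $X$, the new generator is

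$$
\hat E=\mu+\dot BX^{\rm diag}+i\ddot Bg+\dot B\,O(1/\tau). \tag{17}
$$

The remainder is holomorphic on the same domain as $E_1$. Cauchy's estimates show that, on $[0,\tau]$, each off-diagonal entry $Y$ of $\hat E$ satisfies

$$
|Y|\le C\bigl(|\ddot B|+|\dot B|/\tau\bigr)\le\frac C{N\tau},\qquad |\dot Y|\le\frac C{N^2\tau}. \tag{18}
$$

Unimodality of $b$ also gives $\int_0^\tau|Y|dt\le C/\tau$.

Now let $|\mathrm{Im}\,k|\le1/\tau$. Then $\hat E_{11}-\hat E_{22}=d(\mathrm{Re}\,\kappa)+O(1/\tau)$. In the interaction picture with respect to the diagonal of $\hat E$, the first-order Dyson terms have the form

$$
J=\int_0^\tau Z(t)\exp\Bigl[\pm i\int_0^td(\mathrm{Re}\,\kappa)\,dt'\Bigr]dt,
$$

where $Z$ obeys the same bounds as $Y$. The higher-order terms sum to $O(\tau^{-2})$.

We claim that $J=o(1/\tau)$. Let $S$ be the set of times at which $\mathrm{Re}\,\kappa$ is within $\xi=N^{-1/4}$ of a crossing. It consists of at most two intervals, and $\int_S|\dot B|dt\le4\xi$, so $\int_Sb\,dt\le C\xi\tau$. Split $S$ into at most three intervals on which $b$ is monotone. Since $|\dot b|\le C/N$, on each of them

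$$
\Bigl(\int|\dot b|\,dt\Bigr)^2\le2\int b\,|\dot b|\,dt\le C\xi\tau/N .
$$

By (18), the contribution of $S$ to $J$ is at most $C\tau^{-1}(\sqrt{\xi\tau/N}+\xi)$.

Outside $S$ we have $|d|\ge c\xi$ and $|\dot d|\le C/\tau$. One integration by parts bounds that contribution by

$$
\frac C\tau\Bigl(\frac1{N\xi}+\frac{\tau}{N^2\xi}+\frac1{N\xi^2}\Bigr).
$$

Both contributions are $o(1/\tau)$, because $\tau/N=O(\ln N)$. We have shown that

$$
A_a(k)=e^{-i\phi(k)}\bigl[1+o(1/\tau)\bigr]\qquad\text{for }|\mathrm{Im}\,k|\le1/\tau . \tag{19}
$$

Here $\phi=\int_0^\tau\hat E^{\rm diag}dt$ is diagonal and 4-periodic. It is holomorphic and bounded by $C\tau$ in the wider strip $|\mathrm{Im}\,k|\le\varrho$. For real $k$, the near-unitarity of $A_a$ and (19) give $\mathrm{Im}\,\phi(k)=o(1/\tau)$.

*The train at complex quasi-momentum.* Up to $O(e^{-cN})$, the forward train acts in the frame $u$ as

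$$
W(k)=A_a\bigl(k+(M-1)a\bigr)\cdots A_a(k+a)A_a(k).
$$

Fix $|s|\le1/\tau$ and, for real $k$, put $\zeta(k)=\phi(k+is)-\phi(k)$. This function has zero mean, and its coefficient of $e^{im\pi k/2}$ is at most $C|m|e^{-\varrho|m|}$.

The Fibonacci choice (14) ensures that

$$
\Bigl|\sum_{j=0}^{n-1}e^{2\pi imjM'/M}\Bigr|\le3|m|\qquad(m\neq0,\ n\le M). \tag{20}
$$

For $|m|>M/3$ this is trivial. Otherwise, use the elementary bounds $\mathrm{dist}(m\varphi,\mathbb Z)\ge1/(3|m|)$ and $|M'/M-\varphi|\le M^{-2}$ for $\varphi=(\sqrt5-1)/2$. They give $\mathrm{dist}(mM'/M,\mathbb Z)\ge2/(9|m|)$, and summing the geometric series proves (20).

It follows that all partial sums $\sum_{j<n}\zeta(k+ja)$ with $n\le M$ are bounded by a constant. By (19), the $j$th factor of $W(k+is)$ is $\mathcal D_j(1+\eta_j)$, where

$$
\mathcal D_j=\exp\bigl[-i\,\mathrm{Re}\,\phi(k+ja)-i\zeta(k+ja)\bigr],\qquad \eta_j=o(1/\tau).
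$$

The products $\Pi_j=\mathcal D_{j-1}\cdots\mathcal D_0$ and their inverses are uniformly bounded. Since $M\le2N\tau$,

$$
\|W(k+is)\|=\Bigl\|\Pi_M\prod_j\bigl(1+\Pi_j^{-1}\eta_j\Pi_j\bigr)\Bigr\|\le e^{o(N)} . \tag{21}
$$

*The trace is flat.* This step uses the cyclicity behind Chambers' relation [20], together with complexification of the phase as in [21]. Because $Ma$ is a multiple of 4,

$$
W(k+a)=A_a(k)W(k)A_a(k)^{-1}.
$$

Thus $\mathrm{tr}\,W$ has periods $a$ and 4. Since $M$ and $M'$ are coprime, it has period $4/M$. By (21), its coefficient of $e^{im\pi Mk/2}$ is at most $\exp[o(N)-\pi|m|M/(2\tau)]$. As $M\ge N\tau$, we obtain

$$
\mathrm{tr}\,W(k)=\mathrm{tr}\,W(1)+O(e^{-N})\qquad\text{for real }k. \tag{22}
$$

*The value at the crossing.* Let $U_+$ be the exact propagator of the forward train started at $k=1$. The pulses are symmetric, so $\kappa(M\tau-t)=2+4M'-\kappa(t)$. By (16), the operator $\Theta'=G^{-2M'}\Theta=\Theta G^{2M'}$ reverses this evolution:

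$$
U_+\Theta'U_+=\Theta' .
$$

For $\mathcal U=G^{2M'}U_+$, this reads $\Theta\,\mathcal U=\mathcal U^\dagger\Theta$. Hence $\{\mathcal U\psi,\psi\}=\{\psi,\mathcal U\psi\}$, and antisymmetry makes both sides zero. Thus $\mathcal U\psi$ is orthogonal to $\Theta\psi$.

For every $\psi$ in the two-dimensional Kramers space, the projection of $\mathcal U\psi$ onto that space is therefore parallel to $\psi$. So $u(1)^\dagger\mathcal Uu(1)$ is a multiple of the identity. By the Lemma, it equals $W(1)$ up to $O(e^{-cN})$.

Near-unitarity and (22) now give $\mathrm{tr}\,W(k)=2e^{-i\theta_+}+O(e^{-cN})$ for all real $k$, with a real constant $\theta_+$. In the Hilbert–Schmidt norm,

$$
\|W-e^{-i\theta_+}\|^2=\mathrm{tr}\,W^\dagger W+2-2\,\mathrm{Re}\bigl(e^{i\theta_+}\mathrm{tr}\,W\bigr)=O(e^{-cN}).
$$

The backward train likewise acts as a constant phase $e^{-i\theta_-}$ and returns $\kappa$ to $k$. Therefore $\delta\le Ce^{-cN}$, which is (15). ∎

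## V. Conclusions

The dispersion caused by higher band harmonics [11] can be removed together with interband tunneling, to stretched-exponential accuracy, by shaping the linear force. The whole spinor wavefunction is restored, for narrow as well as broad wavepackets. The waveform needs no information about the lattice beyond its period and which of the two conditions holds.

For isolated bands, a period of order $\ln^2(1/\delta)\,\ln\ln(1/\delta)$ suffices to reach an error $\delta$. Any lattice-independent force of amplitude $O(1/T)$ needs a period of order at least $\ln^2(1/\delta)/\ln\ln(1/\delta)$. In a ZL, a period that is polynomial in $\ln(1/\delta)$ still suffices, although the two bands have no gap between them.

The results are asymptotic, and the constants have not been optimized. They assume noninteracting atoms and exact pulse areas. The lower bound uses two-band tight-binding members of $\mathcal C$, and it does not exclude a better force tailored to one particular lattice. Closing the logarithmic gap between (10) and (11), and deciding whether the power $1/3$ in (15) is optimal, remain open.
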